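\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{nolistsep}
\setlist[enumerate]{label={\upshape(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\col}{Col}
\DeclareMathOperator{\con}{Con}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\on}{\mathsf{On}}
\newcommand{\zf}{\mathsf{ZF}}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\gbc}{\mathsf{GBC}}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Vopenka}{Vop\v{e}nka}
\newcommand{\step}[1]{\smallskip\noindent\framebox{#1}\ }

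\title{Virtually Woodin Cardinals and Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\footnotesize
\textsc{Abstract.} Dimopoulos, Gitman and Nielsen proved that, in the absence of virtually Berkeley cardinals, $\on$ is virtually Woodin exactly when it is virtually pre-Woodin, and exactly when the virtual \Vopenka\ Principle for finite languages holds. We give a short, self-contained proof. The \Vopenka\ filter is not needed: if a cardinal is virtually pre-strong for a suitable class and is not virtually $A$-strong, then one of its embeddings fixes a larger ordinal, and the least such ordinal is virtually Berkeley. A second short lemma gives their characterisations of virtually Woodin and pre-Woodin cardinals. The argument also shows that the full virtual \Vopenka\ Principle holds if and only if $\on$ is virtually Woodin or there is a proper class of virtually Berkeley cardinals, which answers one of their questions.
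\end{quote}

\tableofcontents

\section{Introduction}

A large cardinal notion defined by elementary embeddings between sets is \textit{virtualised} by allowing the embeddings to exist in a forcing extension. The subject began with the remarkable cardinals of \cite{Sch} and was developed systematically in \cite{GS}. The \Vopenka\ Principle was virtualised in \cite{BGS}.

Since Kunen's Inconsistency does not apply to generic embeddings, it matters whether one asks an embedding $\pi$ on $H_\theta$ with critical point $\kappa$ to satisfy $\pi(\kappa)>\theta$. Gitman and Hamkins \cite{GH} showed that the virtual \Vopenka\ Principle only provides embeddings without this property, and Wilson \cite{W1} tied the discrepancy to $\omega$-Erd\H os cardinals. Dimopoulos, Gitman and Nielsen \cite{DGN} then identified the obstruction: if there are no virtually Berkeley cardinals, then $\on$ is virtually Woodin if and only if it is virtually pre-Woodin, if and only if the virtual \Vopenka\ Principle for finite languages holds.\footnote{Theorems 4.11 and 5.10 of \cite{DGN}. Our numbering of results from that paper follows its arXiv version.}

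Their proof passes from pre-Woodinness to the \Vopenka\ Principle and forms the virtual \Vopenka\ filter. It imports the normality of the filter from the classical theory, proves uniformity by coding into natural sequences, deduces that the filter contains all clubs, and returns to Woodinness through extendible cardinals. We replace this whole route by an argument about one embedding. Its principle, which we use twice, is to put the class of all relevant counterexamples or successes into the predicate that the embedding respects.

In Section~\ref{sec.ext} we show that a cardinal which is faintly strong for a suitable class is itself virtually $A$-extendible, and likewise for the ``pre'' versions. This is in the spirit of the equivalences between $C^{(n)}$-extendibility and correct forms of supercompactness in \cite{BGS} and \cite{BP}. The device of letting the target model see a restriction of the embedding is from \cite{GS}.

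In Section~\ref{sec.wood} we read off the characterisations of virtual Woodinness and of the virtual \Vopenka\ Principles given in \cite{DGN}.

In Section~\ref{sec.berk} we prove the main theorem, Theorem~\ref{thm.main}. The step from pre-Woodin to Woodin is Lemma~\ref{lem.berk}, which uses only the elementary Lemma~\ref{lem.basic} and no absoluteness. Its last paragraph adapts Schlutzenberg's observation that the first fixed point above the critical point of a Reinhardt embedding is rank-Berkeley; see \cite[Section~6]{Gol}. The closest earlier arguments in the virtual setting are Wilson's. He obtains $\omega$-Erd\H os cardinals in $L$ from fixed points of weakly remarkable embeddings \cite{W1}, and in $V$ from embeddings preserving chosen counterexample colourings \cite{W2}. Mohammd \cite{Moh} has related Berkeley cardinals to the \Vopenka\ Principle for finite languages in $\zf$, by way of choiceless extendible cardinals.

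In Section~\ref{sec.q} we answer Question~6.2 of \cite{DGN} in the negative. None of the results of the papers above is used without proof.

\section{Preliminaries}

We work in $\gbc$, as in \cite{DGN}; in particular global choice is available. ``Regular'' means regular and uncountable. An embedding is \textbf{generic} if it lies in a set-forcing extension of $V$. The sets $H_\theta$ and $V_\theta$ are computed in $V$, and $H_\theta^{\M}$ is the set of elements of $\M$ whose hereditary cardinality in $\M$ is below $\theta$. We write $A\oplus B=(\{0\}\times A)\cup(\{1\}\times B)$, and treat a predicate for $A\oplus B$ as a pair of predicates. The theory $\zfc^-$ is $\zfc$ without the power set axiom, formulated with collection and the well-ordering principle. It holds in $H_\theta$ for regular $\theta$.

\begin{lemma}[Folklore]\label{lem.abs}
Let $W$ be a transitive model of $\zfc^-$ containing two structures $\M,\N$ and their common language. There is a generic elementary embedding $\M\to\N$ if and only if $W$ satisfies that $\col(\omega,\M)$ forces the existence of one.
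\end{lemma}

\begin{proof}
Suppose $V[G]$ has such an embedding, and let $g\subseteq\col(\omega,\M)$ be $V[G]$-generic below any given condition. The model $W[g]$ has an enumeration $\langle a_n\mid n<\omega\rangle$ of $\M$. So it has the tree of all finite sequences $\langle b_i\mid i<n\rangle$ whose type in $\N$ is the type of $\langle a_i\mid i<n\rangle$ in $\M$. The branches of this tree are the elementary embeddings. The tree has a branch in $V[G][g]$, hence no rank function in $W[g]$, hence a branch in $W[g]$. For the converse, an elementary embedding in $W[g]$ is one in $V[g]$.
\end{proof}

The lemma can be applied inside any forcing extension. It also covers embeddings required to have critical point $\kappa$ and to send $\kappa$ to a given ordinal, since these requirements can be expressed by adding constants for the ordinals up to and including $\kappa$.

\section{Virtually extendible cardinals}\label{sec.ext}

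We begin with the notions from \cite{DGN}, giving a name to the embeddings involved.

\begin{definition}
Let $A$ be a class, $\theta$ regular and $\kappa<\theta$. A \textbf{$(\theta,A)$-embedding at $\kappa$} is a generic elementary embedding
\[
\pi\colon(H_\theta,\in,A\cap H_\theta)\to(\M,\in,A^{\M})
\]
with $\M$ transitive, $\crit\pi=\kappa$, $H_\theta^{\M}=H_\theta$ and $A^{\M}\cap H_\theta=A\cap H_\theta$. The target may belong to the extension. We call $\kappa$
\begin{itemize}
\item \textbf{faintly $(\theta,A)$-pre-strong} if there is such a $\pi$;
\item \textbf{virtually $(\theta,A)$-pre-strong} if there is one with $\M\subseteq V$;
\item \textbf{virtually $(\theta,A)$-pre-extendible} if there is one whose target has the form $(H_\mu,\in,A\cap H_\mu)$.
\end{itemize}
The prefix ``pre'' is dropped if also $\pi(\kappa)>\theta$. We call $\kappa$ \textbf{virtually $(\theta,A)$-supercompact} if it is virtually $(\theta,A)$-strong via some $\pi$ with ${}^{<\theta}\M\cap V\subseteq\M$. Omitting $\theta$ means that the property holds for all regular $\theta>\kappa$. Writing ${<}\delta$ for $\theta$ means that it holds for all regular $\theta\in(\kappa,\delta)$.
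\end{definition}

The virtually $A$-pre-extendible cardinals are called weakly virtually $A$-extendible in \cite{GH}. Note that $H_\theta^{\M}=H_\theta$ makes $\M$ correct about the cardinality and cofinality of ordinals below $\theta$, and about $H_\lambda$ for cardinals $\lambda<\theta$.

\begin{lemma}\label{lem.basic}
Let $\pi$ be a $(\theta,A)$-embedding at $\kappa$ with target $\M$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item If $\lambda>\kappa$ is regular and $H_\lambda\in H_\theta$, then $\pi\restr H_\lambda$ is a $(\lambda,A)$-embedding at $\kappa$ with target $\big(H^{\M}_{\pi(\lambda)},\in,A^{\M}\cap H^{\M}_{\pi(\lambda)}\big)$.
\item Suppose $A$ is a function $F$. If $x,F(x)\in H_\theta$ and $\pi$ fixes $x$, then $\pi$ fixes $F(x)$. In particular, if $\alpha<\kappa$ and $F(\alpha)<\theta<\pi(\kappa)$, then $F(\alpha)<\kappa$.
\item $\kappa$ is inaccessible.
\end{enumerate}
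\end{lemma}

\begin{proof}
(a) The structure $(H_\lambda,\in,A\cap H_\lambda)$ is an element of $H_\theta$, and $\pi$ sends it to the stated target. This target agrees with $\M$ about $H_\lambda$ because $\pi(\lambda)\geq\lambda$.

(b) By elementarity $F^{\M}$ is a function containing the pair $(x,\pi(F(x)))$. It also contains $(x,F(x))$, since it extends $F\cap H_\theta$. In the special case we get $\pi(F(\alpha))=F(\alpha)<\pi(\kappa)$, so $F(\alpha)<\kappa$.

(c) Clearly $\kappa>\omega$. A function from some $\xi<\kappa$ into $\kappa$ is fixed by $\pi$, so it is not cofinal. Suppose $s$ is an injective $\kappa$-sequence of subsets of some $\xi<\kappa$. Then $X=\pi(s)(\kappa)$ lies in $H^{\M}_\theta=H_\theta$ and is fixed by $\pi$. By elementarity $X=s(\alpha)=\pi(s)(\alpha)$ for some $\alpha<\kappa$, although $\pi(s)$ is injective.
\end{proof}

The next lemma takes us from the weakest kind of embedding to the strongest without changing the critical point.

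\begin{lemma}\label{lem.transfer}
For every class $A$ there is a class $E$ with the following property. If $\lambda>\kappa$ is regular, $H_\lambda\in H_\theta$, and $\kappa$ is faintly $(\theta,A\oplus E)$-strong, then $\kappa$ is virtually $(\lambda,A)$-extendible. The same holds for ``pre-strong'' and ``pre-extendible''.
\end{lemma}

\begin{proof}
Let $E=\{(\alpha,\eta)\mid\alpha\text{ is virtually }(\eta,A)\text{-extendible}\}$, and let $\pi\colon H_\theta\to\M$ witness the hypothesis. By Lemma~\ref{lem.abs}, the structure $H_\theta$ with its two predicates satisfies:
\begin{quote}
if $\eta$ is regular, $H_\eta$ and $H_\mu$ exist, and there is a generic elementary embedding $(H_\eta,\in,A\cap H_\eta)\to(H_\mu,\in,A\cap H_\mu)$ that has critical point $\alpha$ and sends $\alpha$ above $\eta$, then $(\alpha,\eta)\in E$.
\end{quote}
So $\M$ satisfies this too. By Lemmas~\ref{lem.basic}(a) and~\ref{lem.abs}, the restriction $\pi\restr H_\lambda$ shows that the premise holds in $\M$ for $\alpha=\kappa$, $\eta=\lambda$ and $\mu=\pi(\lambda)$. Hence $(\kappa,\lambda)\in E^{\M}\cap H_\theta\subseteq E$. For the ``pre'' version, define $E$ using pre-extendibility and delete the words ``and sends $\alpha$ above $\eta$''.
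\end{proof}

\section{Virtually Woodin cardinals and \Vopenka's Principle}\label{sec.wood}

\begin{definition}
$\on$ is \textbf{virtually Woodin} if every class $A$ has a virtually $A$-strong cardinal. An uncountable limit cardinal $\delta$ is \textbf{virtually Woodin} if every $A\subseteq H_\delta$ has a virtually $({<}\delta,A)$-strong cardinal $\kappa<\delta$.\footnote{Successor cardinals $\delta=\kappa^+$ have to be excluded, since for them the condition on $\kappa$ is vacuous.} The \textbf{faintly Woodin} and \textbf{pre-Woodin} variants are defined from the corresponding variants of strongness.
\end{definition}

\begin{theorem}[Dimopoulos--Gitman--Nielsen]\label{thm.wood}
The following are equivalent, and they imply that $\on$ is Mahlo.
\begin{enumerate}
\item $\on$ is virtually Woodin.
\item $\on$ is faintly Woodin.
\item Every class $A$ has a virtually $A$-extendible cardinal.
\item Every class $A$ has a stationary class of virtually $A$-extendible cardinals.
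\end{enumerate}
\end{theorem}

\begin{proof}
The implications (iv)$\Rightarrow$(iii)$\Rightarrow$(i)$\Rightarrow$(ii) are trivial. Assume (ii), and fix a class $A$ and a club $C$. Take $E$ from Lemma~\ref{lem.transfer}, and let $F(\alpha)$ be the least element of $C$ above $\alpha$. A faintly $(A\oplus E\oplus F)$-strong cardinal is virtually $A$-extendible. By Lemma~\ref{lem.basic} it is also inaccessible and closed under $F$, so it lies in $C$.
\end{proof}

Theorem~4.5 of \cite{DGN} is the version for a cardinal $\delta$, with additional characterisations by functions. We shall not need it, but it now has a short proof as well.

\begin{theorem}[Dimopoulos--Gitman--Nielsen]\label{thm.local}
The following are equivalent for an uncountable limit cardinal $\delta$.
\begin{enumerate}
\item $\delta$ is virtually Woodin.
\item Every $A\subseteq H_\delta$ has a virtually $({<}\delta,A)$-supercompact $\kappa<\delta$.
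\item Every $A\subseteq H_\delta$ has a virtually $({<}\delta,A)$-extendible $\kappa<\delta$.
\item Every $f\colon\delta\to\delta$ admits regular $\kappa<\theta<\delta$, with $\kappa$ closed under $f$, and a generic elementary $\pi\colon H_\theta\to\M$ such that $\M$ is transitive, $H_\theta\subseteq\M\subseteq V$, $\crit\pi=\kappa$ and $\pi(f\restr\kappa)(\kappa)<\theta$.
\item As in {\upshape(iv)}, with ${}^{<\theta}\M\cap V\subseteq\M$ in place of $H_\theta\subseteq\M$.
\item Every $f\colon\delta\to\delta$ admits regular $\bar\theta<\kappa<\theta<\delta$, with $\kappa$ closed under $f$, and a generic elementary $\pi\colon H_{\bar\theta}\to H_\theta$ such that $\pi(\crit\pi)=\kappa$, $f(\crit\pi)<\bar\theta$ and $f\restr\kappa\in\ran\pi$.
\item $\delta$ is faintly Woodin.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (ii)$\Rightarrow$(i)$\Rightarrow$(vii), (iii)$\Rightarrow$(vii) and (v)$\Rightarrow$(iv) are immediate. An embedding as in (iv) is a $(\theta,\emptyset)$-embedding. So, applying (iv) or (vii) to constant functions and using Lemma~\ref{lem.basic}, we see that either one makes $\delta$ a limit of inaccessibles. Thus in each step below, every $H_\lambda$ with $\lambda<\delta$ belongs to $H_\theta$ for some regular $\theta<\delta$.

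\step{(vii)$\Rightarrow$(iii)} Apply (vii) to $A\oplus(E\cap H_\delta)$ and use Lemma~\ref{lem.transfer}.

\step{(iii)$\Rightarrow$(ii)} Restrict an extendibility embedding on a larger $H_\theta$ to $H_\lambda$. The target $H_{\pi(\lambda)}$ is closed under ${<}\lambda$-sequences, as $\pi(\lambda)\geq\lambda$ is regular.

\step{(iii)$\Rightarrow$(vi)} Let $\bar\kappa$ be virtually $({<}\delta,f\oplus\delta)$-extendible. It is closed under $f$ by Lemma~\ref{lem.basic}(b). Choose a regular $\bar\theta<\delta$ above $\bar\kappa$ and $f(\bar\kappa)$, and a witnessing embedding $\pi$ whose domain has $H_{\bar\theta}$ as an element. Then $\kappa=\pi(\bar\kappa)$ and $\theta=\pi(\bar\theta)$ are regular, and $\bar\theta<\kappa<\theta<\delta$, the last inequality because $\pi$ preserves the predicate $\delta$. Since $\pi$ preserves $f$, the set $\pi(f\restr\bar\kappa)=f\cap(\kappa\times\kappa)$ is a function with domain $\kappa$. So $\pi\restr H_{\bar\theta}$ is as required.

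\step{(vi)$\Rightarrow$(v)} Take $\pi$ from (vi), put $\bar\kappa=\crit\pi$, and let $\pi(\bar f)=f\restr\kappa$. Then $\bar f$ maps $\bar\kappa$ into $\bar\kappa$, so $\bar f=f\restr\bar\kappa$ and $\pi(\bar f)(\bar\kappa)=f(\bar\kappa)<\bar\theta$. The same embedding $\pi$ therefore witnesses (v), for $\bar\kappa<\bar\theta$.

\step{(iv)$\Rightarrow$(i)} This is the classical argument for Woodin cardinals; compare \cite[Section~26]{Kan}. Suppose $A$ is a counterexample to (i). For $\alpha<\delta$ choose a regular $g(\alpha)\in(\alpha,\delta)$ such that $\alpha$ is not virtually $(g(\alpha),A)$-strong. Apply (iv) to $f(\alpha)=|H_{g(\alpha)}|$, and put
\[
\lambda=\pi(g\restr\kappa)(\kappa),\qquad B=\pi(A\cap H_\kappa).
\]
By elementarity $\kappa<\lambda<\pi(\kappa)$, and $\M$ satisfies that $\lambda$ is regular and $|H_\lambda|=\pi(f\restr\kappa)(\kappa)<\theta$. Hence $\lambda$ is regular and $H^{\M}_\lambda=H_\lambda\in H_\theta$. As $\pi$ is the identity on $H_\kappa$, we have $(B\cap H_\lambda)\cap H_\kappa=A\cap H_\kappa$. Applying $\pi$ gives $\pi(B\cap H_\lambda)\cap H^{\M}_{\pi(\kappa)}=B$. So $\pi\restr H_\lambda$ is a $(\lambda,B)$-embedding at $\kappa$ which sends $\kappa$ above $\lambda$, and its target $(\pi(H_\lambda),\in,\pi(B\cap H_\lambda))$ is an element of $\M$.

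By Lemma~\ref{lem.abs}, $\M$ sees that there is such a generic embedding into one of its elements. By elementarity, $H_\theta$ sees for some $\alpha<\kappa$ a generic $(g(\alpha),A\cap H_\kappa)$-embedding at $\alpha$ into one of its elements, sending $\alpha$ above $g(\alpha)$. By Lemma~\ref{lem.abs} it is right, and as $g(\alpha)<\kappa$ this contradicts the choice of $g(\alpha)$.
\end{proof}

\begin{definition}
The \textbf{virtual \Vopenka\ Principle} says that any proper class of structures in one language has two distinct members with a generic elementary embedding between them. The principle \textbf{for finite languages} is its restriction to finite languages. A sequence $\langle\M_\alpha\mid\alpha\in\on\rangle$ is \textbf{natural} if $\M_\alpha=(V_{h(\alpha)},\in,\{\alpha\},R_\alpha)$, where $R_\alpha\subseteq V_{h(\alpha)}$ and $h$ is non-decreasing with $h(\alpha)>\alpha$.
\end{definition}

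In the next theorem the link with the \Vopenka\ Principles is the standard one, going back to \cite{SRK} and virtualised in \cite{GH} and \cite{W1}. Only the last step of the proof is new.

\begin{theorem}[Dimopoulos--Gitman--Nielsen; Gitman--Hamkins]\label{thm.vop}
The following are equivalent.
\begin{enumerate}
\item The virtual \Vopenka\ Principle for finite languages.
\item Every natural sequence has a generic elementary embedding $\M_\alpha\to\M_\beta$ with $\alpha<\beta$.
\item Every class $A$ has a virtually $A$-pre-extendible cardinal.
\item $\on$ is virtually pre-Woodin.
\item $\on$ is faintly pre-Woodin.
\end{enumerate}
Moreover, the full virtual \Vopenka\ Principle holds if and only if every class $A$ has a proper class of virtually $A$-pre-extendible cardinals.
\end{theorem}

\begin{proof}
The implications (i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(iv)$\Rightarrow$(v) are trivial.

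\step{(ii)$\Rightarrow$(iii)} Suppose $A$ is a counterexample. Let $g(\alpha)>\alpha$ be the least regular cardinal such that $\alpha$ is not virtually $(g(\alpha),A)$-pre-extendible. Put $h(\alpha)=(\sup_{\xi\leq\alpha}g(\xi))+\omega$ and $R_\alpha=A\cap V_{h(\alpha)}$. A generic embedding $\pi\colon\M_\alpha\to\M_\beta$ with $\alpha\neq\beta$ moves $\alpha$, so it has a critical point $\kappa\leq\alpha$. Limit levels of $V$ compute the sets $H_\lambda$ correctly, so $\pi\restr H_{g(\kappa)}$ shows that $\kappa$ is virtually $(g(\kappa),A)$-pre-extendible, a contradiction.

If we only know that $A$ has no such cardinal above $\gamma$, we let $\xi$ range over $(\gamma,\alpha]$ and use the $\M_\alpha$ for $\alpha>\gamma$, with constants for the ordinals up to and including $\gamma$. The full principle then gives the same contradiction.

\step{(iii)$\Rightarrow$(i)} Let $F$ inject $\on$ into the given class of structures, whose symbols we may take to be the ordinals below some $\gamma$. Let $\kappa>\gamma$ be virtually $F$-pre-extendible. This is possible by (iii) if $\gamma$ is finite, and for every $\gamma$ if there is a proper class of such cardinals. Take a witness $\pi$ on some $H_\theta$ containing $F(\kappa)$. Then $\pi(F(\kappa))=F(\pi(\kappa))\neq F(\kappa)$. Since $\pi$ fixes the language pointwise, it restricts to an elementary embedding of $F(\kappa)$ into $F(\pi(\kappa))$.

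\step{(v)$\Rightarrow$(iii)} This is the ``pre'' version of Lemma~\ref{lem.transfer}.
\end{proof}

\section{Virtually Berkeley cardinals}\label{sec.berk}

\begin{definition}
An infinite cardinal $\delta$ is \textbf{virtually Berkeley} if, for each $\gamma<\delta$ and each transitive set $\N\supseteq\delta$, some generic elementary $\pi\colon\N\to\N$ has $\gamma<\crit\pi<\delta$.
\end{definition}

\begin{lemma}\label{lem.berk}
For every class $A$ there is a class $A^*$ such that each virtually $A^*$-pre-strong cardinal is either virtually $A$-strong or below a virtually Berkeley cardinal.
\end{lemma}

\begin{proof}
We define two functions on $\on$ that record failures. Let $f(\alpha)$ be the least regular $\lambda>\alpha$ such that $\alpha$ is not virtually $(\lambda,A)$-strong, or $0$ if there is none. For each infinite cardinal $\delta$ that is not virtually Berkeley, choose a counterexample $w(\delta)=(\gamma_\delta,\N_\delta)$, and let $w$ be $0$ elsewhere. Put $A^*=A\oplus f\oplus w$.

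Suppose $\kappa$ is virtually $A^*$-pre-strong and not virtually $A$-strong. Let $\rho=\sup_{\alpha\leq\kappa}f(\alpha)$, and take a witnessing embedding $\pi\colon H_\theta\to\M$ such that $H_{f(\kappa)}$ and $w\restr(\rho+1)$ belong to $H_\theta$. We must have $\pi(\kappa)\leq f(\kappa)$, or else $\pi\restr H_{f(\kappa)}$ would make $\kappa$ virtually $(f(\kappa),A)$-strong. So $\M$ satisfies that $f$ sends some ordinal below $\pi(\kappa)$, namely $\kappa$, to an ordinal $\geq\pi(\kappa)$. By elementarity there is $\alpha<\kappa$ with $f(\alpha)\geq\kappa$. By Lemma~\ref{lem.basic}(b), $\pi$ fixes $f(\alpha)$.

Let $\delta$ be the least ordinal $\geq\kappa$ fixed by $\pi$, so that $\kappa<\delta\leq\rho$. Since $|\delta|$ is fixed too, $\delta$ is a cardinal. Suppose it is not virtually Berkeley. By Lemma~\ref{lem.basic}(b), $\pi$ fixes $w(\delta)$, and hence both $\gamma_\delta$ and $\N_\delta$. The minimality of $\delta$ gives $\gamma_\delta<\kappa$. But then $\pi\restr\N_\delta$ is a generic elementary embedding of $\N_\delta$ into itself with critical point in $(\gamma_\delta,\delta)$, contrary to the choice of $w(\delta)$.
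\end{proof}

\begin{theorem}[Dimopoulos--Gitman--Nielsen]\label{thm.main}
Suppose that no cardinal is virtually Berkeley. Then the following are equivalent.
\begin{enumerate}
\item $\on$ is virtually Woodin.
\item The virtual \Vopenka\ Principle.
\item The virtual \Vopenka\ Principle for finite languages.
\item $\on$ is faintly pre-Woodin.
\item $\on$ is virtually pre-Woodin.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem.berk} gives (v)$\Rightarrow$(i). Theorems~\ref{thm.wood} and~\ref{thm.vop} give (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. The last three statements are equivalent by Theorem~\ref{thm.vop}.
\end{proof}

Because Lemma~\ref{lem.berk} locates the Berkeley cardinal above $\kappa$, it says more than the theorem. To state this as an equivalence we need a known converse. Its proof combines the coding trick of \cite{BKW} with a pigeonhole argument found in \cite{W1} and \cite{DGN}.

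\begin{lemma}\label{lem.conv}
If $\delta$ is virtually Berkeley and $\gamma<\delta$, then every class $A$ has a virtually $A$-pre-extendible cardinal in $(\gamma,\delta)$.
\end{lemma}

\begin{proof}
For regular $\theta>\delta$, let $x$ be the ordered pair $(H_\theta,A\cap H_\theta)$ and let $\N$ be the transitive closure of $\{x\}$. The only member of $\N$ that lies in no member of $\N$ is $x$. So an elementary embedding $\N\to\N$ fixes $x$ and its two coordinates, and restricts to an elementary embedding of $(H_\theta,\in,A\cap H_\theta)$ into itself. Thus some $\kappa\in(\gamma,\delta)$ is virtually $(\theta,A)$-pre-extendible. A single $\kappa$ works for unboundedly many $\theta$, and then for all of them by Lemma~\ref{lem.basic}(a).
\end{proof}

\begin{theorem}\label{thm.exact}\leavevmode
\begin{enumerate}
\item The virtual \Vopenka\ Principle for finite languages holds if and only if $\on$ is virtually Woodin or there is a virtually Berkeley cardinal.
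\item The virtual \Vopenka\ Principle holds if and only if $\on$ is virtually Woodin or there is a proper class of virtually Berkeley cardinals.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications from right to left follow from Theorem~\ref{thm.wood}, Lemma~\ref{lem.conv} and Theorem~\ref{thm.vop}. Conversely, suppose that some class $A$ has no virtually $A$-strong cardinal. By Theorem~\ref{thm.vop}, the first principle gives a virtually $A^*$-pre-strong cardinal and the second gives a proper class of them. By Lemma~\ref{lem.berk}, each of these lies below a virtually Berkeley cardinal.
\end{proof}

Part (i) is implicit in \cite{DGN}. We have not seen part (ii) stated before. Since a virtually Woodin $\on$ is Mahlo, we obtain the following; its first sentence is Corollary~5.11 of \cite{DGN}.

\begin{corollary}\label{cor.mahlo}
If $\on$ is not Mahlo, then the virtual \Vopenka\ Principle for finite languages implies that some cardinal is virtually Berkeley. Under the same assumption, the full principle implies that a proper class of cardinals are.
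\end{corollary}

\section{Questions}\label{sec.q}

Let $S$ be $\zfc$ together with the existence of a virtually Berkeley cardinal. Let $T$ be $\gbc$ together with the virtual \Vopenka\ Principle and ``$\on$ is not Mahlo''. Question~6.2 of \cite{DGN} asks whether $\con(S)$ implies $\con(T)$. The answer is negative, in line with Wilson's result for $\Delta_2$-definable clubs \cite{W1} and Mohammd's analogue in $\zf$ \cite{Moh}.

\begin{corollary}
$T$ proves $\con(S)$. Hence, if $T$ is consistent, neither $\zfc$ nor $T$ proves that $\con(S)$ implies $\con(T)$.
\end{corollary}

\begin{proof}
Work in $T$. By Corollary~\ref{cor.mahlo} there is a virtually Berkeley cardinal $\delta$. By Theorem~\ref{thm.vop} and Lemma~\ref{lem.basic}(c) there is an inaccessible $\lambda>\delta$. By Lemma~\ref{lem.abs}, $\delta$ is virtually Berkeley in $V_\lambda$, so $V_\lambda\models S$. The second assertion follows from G\"odel's second incompleteness theorem.
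\end{proof}

Lemma~\ref{lem.berk} uses global choice to form $w$, and it needs embeddings that respect $w$. So it does not settle Wilson's question \cite[Question~6.3]{DGN}, whether a virtually pre-strong cardinal that is not virtually strong yields a virtually Berkeley cardinal when no class parameters are allowed. For the same reason we do not know the answer to the following.

\begin{question}
Does Theorem~\ref{thm.main} remain true if global choice is weakened to the axiom of choice for sets?
\end{question}

\begin{thebibliography}{DGN24}

\bibitem[BGS17]{BGS} J.~Bagaria, V.~Gitman and R.~Schindler. Generic \Vopenka's Principle, remarkable cardinals, and the weak Proper Forcing Axiom. \textit{Arch. Math. Logic} 56 (2017).

\bibitem[BKW19]{BKW} J.~Bagaria, P.~Koellner and W.~H.~Woodin. Large cardinals beyond choice. \textit{Bull. Symb. Log.} 25 (2019), 283--318.

\bibitem[BP23]{BP} J.~Bagaria and A.~Poveda. More on the preservation of large cardinals under class forcing. \textit{J. Symb. Log.} 88 (2023).

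\bibitem[DGN24]{DGN} S.~Dimopoulos, V.~Gitman and D.~S.~Nielsen. The virtual large cardinal hierarchy. \textit{Fund. Math.} 266 (2024), 237--262. arXiv:2109.06079.

\bibitem[GH19]{GH} V.~Gitman and J.~D.~Hamkins. A model of the generic \Vopenka\ principle in which the ordinals are not Mahlo. \textit{Arch. Math. Logic} 58 (2019). arXiv:1706.00843.

\bibitem[GS18]{GS} V.~Gitman and R.~Schindler. Virtual large cardinals. \textit{Ann. Pure Appl. Logic} 169 (2018).

\bibitem[Gol22]{Gol} G.~Goldberg. Choiceless cardinals and the continuum problem. arXiv:2201.11557.

\bibitem[Kan03]{Kan} A.~Kanamori. \textit{The Higher Infinite}, second edition. Springer, 2003.

\bibitem[Moh24]{Moh} M.~S.~Mohammd. Berkeley cardinals and \Vopenka's Principle. arXiv:2404.10455.

\bibitem[Sch00]{Sch} R.~Schindler. Proper forcing and remarkable cardinals. \textit{Bull. Symb. Log.} 6 (2000).

\bibitem[SRK78]{SRK} R.~M.~Solovay, W.~N.~Reinhardt and A.~Kanamori. Strong axioms of infinity and elementary embeddings. \textit{Ann. Math. Logic} 13 (1978).

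\bibitem[Wil18a]{W1} T.~M.~Wilson. Weakly remarkable cardinals, Erd\H os cardinals, and the generic \Vopenka\ principle. arXiv:1807.02207.

\bibitem[Wil18b]{W2} T.~M.~Wilson. Generic \Vopenka\ cardinals and models of ZF with few $\aleph_1$-Suslin sets. arXiv:1807.02208.

\end{thebibliography}

\end{document}
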